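# On the measure of the set of lower dimensional elliptic tori in planetary systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the set of parameters for which lower dimensional elliptic tori fail to persist. For the class of Hamiltonians studied by Giorgilli, Locatelli and Sansottera we remove every assumption on the secular frequencies. We also lower the bound on the measure of the exceptional set from $O(\varepsilon^{1/6})$ to $O(\varepsilon^{1/2})$, which is optimal in that class. For the Newtonian problem, planar or spatial, with any number of planets of mass $O(\varepsilon)$, we prove that the circular coplanar motions continue to elliptic tori for all actions outside a set of measure $O(\varepsilon)$. This is optimal too: with three or more planets, the exceptional set has measure at least $c\varepsilon$ in every open region of non-crossing orbits.

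## 1. Introduction

If their mutual attractions are neglected, $n$ planets moving on coplanar circles fill an invariant torus of dimension $n$. The secular theory of Lagrange and Laplace describes the small oscillations of the eccentricities and inclinations around it. To base that theory on exact solutions, one must know which of these tori survive as elliptic tori when the masses are positive and of order $\varepsilon$. Some are destroyed by resonances, and this paper determines how many.

The persistence of lower dimensional elliptic tori goes back to Melnikov [12], Eliasson [7], Kuksin [11] and Pöschel [16]. Multiple normal frequencies were later admitted by Bourgain [3], You [19], and Xu and You [18]. For Lagrangian tori the exceptional set has measure $O(\sqrt\varepsilon)$, by results of Neishtadt [13] and Pöschel [15].

In the planetary problem the normal frequencies vanish with $\varepsilon$. Biasco, Chierchia and Valdinoci found elliptic tori in the spatial problem with two planets [1] and in the planar problem with $n$ planets [2]. Chierchia and Pinzari [5] treated the spatial problem with $n$ planets. These works verify non-degeneracy conditions on the secular frequencies.

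Giorgilli, Locatelli and Sansottera [8] proved the convergence of a constructive algorithm for a class of rotation invariant Hamiltonians with pairwise distinct secular frequencies. Their exceptional set has measure $O(\varepsilon^{1/6})$. Caracciolo [4] extended the algorithm to distinct, non-zero normal frequencies of order one. The best planetary bound we know of is that of [1, 2], namely $O(\varepsilon^{b})$ with $b<1/2$ (see [8, section 6]).

Our iteration is Kolmogorov's quadratic one, arranged so that it is uniform under rescaling and gives a local measure estimate. The main new point concerns the first order mean motion resonances. They have width $\varepsilon^{2/3}$, so they cannot be discarded. We construct tori inside them, along the stable equilibrium of the model of Henrard and Lemaître [10].

We now state the results. The phase space has coordinates $(p,q)\in\mathbb R^n\times\mathbb T^n$ and $u=(x,y)\in\mathbb R^{2n'}$, with Liouville form $p\cdot dq+x\cdot dy$. We put $z=(x+iy)/\sqrt2$, $\mathbf 1=(1,\dots,1)$ and $[k]=k\cdot\mathbf 1$. The average over the angles is $\langle\cdot\rangle$, and $e_1,\dots,e_n$ are the unit vectors. The *rotations* are
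$$\mathsf R_\vartheta(p,q,z)=(p,\,q+\vartheta\mathbf 1,\,e^{-i\vartheta}z).$$

An *elliptic torus* of $H$ is given by a real analytic canonical embedding $\Psi$ of a neighborhood of $\{0\}\times\mathbb T^n\times\{0\}$ such that
$$H\circ\Psi=\text{const}+\omega^*\cdot p+\sum_j\Omega^*_j|z_j|^2+o(|p|+|z|^2).\tag{1}$$
The torus itself is $\iota(\theta)=\Psi(0,\theta,0)=(p(\theta),\theta+v(\theta),u(\theta))$, where $v$ is required to be periodic. By (1), the solutions of the variational equations along it grow at most polynomially. Its *actions* are the periods of the Liouville form divided by $2\pi$:
$$I_j=\langle p_j+p\cdot\partial_jv+x\cdot\partial_jy\rangle .\tag{2}$$

**Theorem 1.** *Let $W\subset\mathbb R^n$ be compact, and let*
$$H=\omega\cdot p+F_{\rm int}(p;\omega)+\varepsilon F(p,q,u;\omega,\varepsilon),\qquad F_{\rm int}=O(|p|^2),$$
*where $F_{\rm int}$ and $F$ are real analytic near $p=0$, $q\in\mathbb T^n$, $u=0$, $\omega\in W$, $\varepsilon=0$. Assume one of the following.*

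*(A) $F$ is rotation invariant.*

*(B) For $\omega\in W$ one has $\langle F\rangle(0,u;\omega,0)=\mathrm{const}+\sum_j\Omega_j(\omega)|z_j|^2+O(|u|^3)$, with $\Omega_i+\Omega_j\ne0$ for all $i,j$.*

*Then there is $C$ such that, whenever $0<C\sqrt\varepsilon\le\gamma\le1$, there is a compact set $W_\gamma\subset W$ with*
$$\operatorname{meas}(W\setminus W_\gamma)\le C\gamma$$
*on which $H$ has an elliptic torus with zero actions and Diophantine frequency. Moreover $|\omega^*-\omega|\le C\sqrt\varepsilon$, $|\Omega^*|\le C\varepsilon$, and $\iota$ is $C\sqrt\varepsilon/\gamma$-close to $(0,\theta,0)$.*

*In particular the exceptional set has measure $O(\sqrt\varepsilon)$. The exponent $1/2$ cannot be improved, and the condition $\Omega_i+\Omega_j\neq0$ cannot be dropped from (B).*

Case (A) contains the main theorem of [8], without its hypothesis $\Omega_i\ne\Omega_j$. Case (B) addresses the absence of symmetry, a question raised in [8]. The tori of [8] also have zero actions, since they are produced by periodic generating functions. Such a normalization is needed, because in the presence of twist a translation of $p$ changes the frequency.

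For a star of mass $m_0$ and $n\ge2$ planets of masses $\varepsilon m_j$, the Hamiltonian in rescaled canonical heliocentric variables is
$$H=\sum_j\Big(\frac{|Y_j|^2}{2m_j}-\frac{m_0m_j}{|X_j|}\Big)+\varepsilon\Big(\frac{|\sum_jY_j|^2}{2m_0}-\sum_{a<b}\frac{m_am_b}{|X_a-X_b|}\Big)=h(\Lambda)+\varepsilon f(\Lambda,\lambda,u).\tag{3}$$
Here $(\Lambda,\lambda,u)$ are Poincaré's variables, with $n'=n$ in the plane and $n'=2n$ in space, and $h=-\sum_j m_0^2m_j^3/(2\Lambda_j^2)$. The mean motions are $\omega=h'(\Lambda)$. Let $\mathcal O$ be the region of non-crossing circular orbits, $\omega_1>\dots>\omega_n>0$.

We call a torus with actions $I$ *$\eta$-circular* if
$$\iota(\theta+\vartheta\mathbf 1)=\mathsf R_\vartheta\iota(\theta)\qquad\text{and}\qquad\|(\Lambda-I,v,u)\|_{C^\ell}\le\eta,\quad \ell=3n+5 .$$
Given a compact set $W\subset\mathcal O$, let $\mathcal E$ be the set of $I\in W$ that are not the actions of any $\eta$-circular elliptic torus of (3).

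**Theorem 2.** *Fix any positive $m_0,\dots,m_n$, in the planar or the spatial problem.*

*(i) For every $\eta>0$ there is $C$ such that, for small $\varepsilon$, the set $\mathcal E$ is contained in a set of measure at most $C\varepsilon$. Outside the latter set the tori satisfy $|\Lambda-I|\le C\varepsilon^{2/3}$ and $|u|\le C\varepsilon^{1/3}$.*

*(ii) Let $n\ge3$ and let $W$ have interior points. If $\eta$ is small enough, there is $c>0$ such that $\mathcal E$ contains a set of measure at least $c\varepsilon$ for all small $\varepsilon$.*

*(iii) Let $n=2$, and consider the resonances $j\omega_2=(j-2)\omega_1$ with $j\ge3$ odd. If one of them meets the interior of $W$, the conclusion of (ii) holds. If none of them meets $W$, then $\mathcal E$ is empty for small $\varepsilon$.*

No condition on the secular frequencies, the masses or the spacing of the orbits is imposed. Part (iii) is a quantitative form of an instability studied by Hadjidemetriou [9]. Part (ii) uses three-planet resonances, whose coefficients are computed in the astronomical literature [6, 14, 17]; we prove that a dense family of them is non-degenerate.

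Two limitations should be stated. The lower bounds concern continuations of the circular motions, and do not exclude elliptic tori of a different shape. Also, we claim nothing about the order-by-order algorithm of [8].

Section 2 describes the formal algorithm and section 3 the analytical settings. Convergence is proved in section 4, and the resonant regions are measured in section 5. Theorem 1 is proved in section 6, and Theorem 2 in sections 7 and 8. Three technical lemmas are proved in the appendix.

## 2. Formal algorithm

### 2.1 Initial settings and strategy

For a parameter $0<\beta\le1$ we use the bracket
$$\{f,g\}=f_q\cdot g_p-f_p\cdot g_q+\beta\,(f_y\cdot g_x-f_x\cdot g_y),$$
which corresponds to the Liouville form $p\cdot dq+\beta^{-1}x\cdot dy$. All estimates will be uniform in $\beta$. We put $\mathcal L_\chi=\{\cdot,\chi\}$. The Lie series $\exp(\mathcal L_\chi)$ is the composition with the time-one map of $\chi$. That map is exact, so it preserves the actions.

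Give weight 2 to $p$ and weight 1 to $u$, and let $f_j$ be the part of $f$ of weight $j$. A real quadratic form $Q(u)$ is *strongly stable* if a linear canonical map takes it to $\sum\Omega_j|z_j|^2$ with $\Omega_i+\Omega_j\ne0$ for all $i,j$. Definite forms are strongly stable, by Williamson's normal form.

We consider families
$$H=\omega\cdot p+\rho V(p,q,u;\omega),\qquad\omega\in\Pi,\tag{4}$$
with $\Pi\subset\mathbb R^n$ compact. In case (A), $V$ is rotation invariant. In case (B), up to a small error, $u=0$ is a strongly stable equilibrium of $\langle V\rangle(0,u)$. Additive constants in Hamiltonians are dropped throughout.

A preliminary step uses the solution with zero average of
$$\omega\cdot\partial_q\chi=\rho\,(V_{\le2}-\langle V_{\le2}\rangle).\tag{5}$$
It replaces $V$ by $\langle V_{\le2}\rangle+V_{\ge3}$, up to terms of second order.

### 2.2 The normalization step

Suppose that
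$$H=N+\rho(R+G),\qquad N=\hat\omega\cdot p+\rho\,Q(u),\qquad R=R_{\le2},\qquad G=G_{\ge3}.\tag{6}$$
Put $\mathcal D=\{\cdot,N\}$. We determine $\chi=\chi_0+\chi_1+\chi_2$ from the triangular system
$$\begin{aligned}
\mathcal D\chi_0&=\rho\,(R_0-\langle R_0\rangle),\\
\mathcal D\chi_1&=\rho\,U_1, &U_1&=R_1+\{G_3,\chi_0\},\\
\mathcal D\chi_2&=\rho\,(U_2-\langle U_2\rangle), &U_2&=R_2+\{G_4,\chi_0\}+\{G_3,\chi_1\},
\end{aligned}\tag{7}$$
with $\langle\chi_0\rangle=\langle\chi_2\rangle=0$.

Let $Q$ be canonically equivalent to $\sum\Omega_j|z_j|^2$. On terms of weight at most 2 with harmonic $k$, the operator $\mathcal D$ is diagonalizable, with eigenvalues
$$i(k\cdot\hat\omega+\rho\beta\,l\cdot\Omega),\qquad l\in\mathbb Z^{n'},\quad |l|_1\le2 .$$
The harmonic $k=0$ occurs only in the second equation of (7). In case (A), invariance gives $\langle U_1\rangle=0$, and we set $\langle\chi_1\rangle=0$. In case (B) the $\Omega_j$ do not vanish, so $\langle\chi_1\rangle$ is determined. Then
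$$\exp(\mathcal L_\chi)H=N+\rho\langle U_2\rangle+\rho\,\big(G+\{G,\chi\}_{\ge3}+Z\big),\tag{8}$$
$$Z=\{R,\chi\}+\sum_{i\ge2}\frac1{i!}\,\mathcal L_\chi^{\,i-1}\big(\{R+G,\chi\}-\rho^{-1}\mathcal D\chi\big).$$
This is again of the form (6), with
$$N^+=N+\rho\langle U_2\rangle,\qquad R^+=Z_{\le2},\qquad G^+=G+\{G,\chi\}_{\ge3}+Z_{\ge3}.$$
The whole averaged quadratic form is kept in $N^+$, so no divisor $\Omega_i-\Omega_j$ arises.

In case (A) all functions remain rotation invariant, and $Q$ is a Hermitian form $\bar z^TMz$. Likewise, invariance under the *shifts* $q\mapsto q+\vartheta\mathbf 1$ is preserved if $V$ has it.

## 3. Analytical settings

Let $D_s$ be the complex domain where all of $|p_j|$, $|\operatorname{Im}q_j|$, $|x_j|$, $|y_j|$ are less than $s$. Given $\gamma>0$, for a family of analytic functions we set
$$\|f\|_s=\sup_{\omega}\sup_{D_s}|f|+\gamma\sup_{\omega\ne\omega'}\sup_{D_s}\frac{|f(\cdot;\omega)-f(\cdot;\omega')|}{|\omega-\omega'|}.$$
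Vectors $k$ and $\omega$ carry the Euclidean norm. The norm $\|\cdot\|_s$ is submultiplicative, obeys Cauchy's estimates, and satisfies $\|f_j\|_s\le\|f\|_s$. Let $X_\chi$ be the vector field of $\chi$. Applying Cauchy's estimate $j$ times with loss $d/j$ gives
$$\frac1{j!}\|\mathcal L^j_\chi f\|_{s-d}\le\big(C\|X_\chi\|_s/d\big)^j\|f\|_s .\tag{9}$$

**Lemma 1.** *Let $\mathcal Q$ be either the space of Hermitian forms, or a small enough neighborhood of a compact set $\mathcal Q_0$ of strongly stable forms. There is $C$ with the following properties.*

*(i) Every $Q\in\mathcal Q$ is taken to $\sum\Omega_j|z_j|^2$ by a linear canonical map $T$ with $|T^{\pm1}|\le C$. In the first case $T$ is unitary. In the second case $|\Omega_j|\ge1/C$.*

*(ii) The $2n'$ numbers $\pm\Omega_j$, in increasing order, are $C$-Lipschitz functions of $Q\in\mathcal Q$.*

The proof is in appendix A.1.

## 4. Convergence of the algorithm under non-resonance conditions

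Put $\tau=n+1$ and $\mu=\rho/\gamma$. Fix $\sigma,E>0$ and, in case (B), a compact set $\mathcal Q_0$ of strongly stable forms. We assume $\|V\|_\sigma\le E$ and one of the following:

- (A) $V$ is rotation invariant;
- (B) there is a family $Q_0(\cdot;\omega)\in\mathcal Q_0$ such that $\|\langle V_{\le2}\rangle(0,u)-Q_0\|_\sigma\le E\mu$, constants being dropped.

Let $\mathcal K=\mathbb Z^n\setminus\{0\}$. In case (A) we may instead restrict $\mathcal K$ to $|[k]|\le2$. If $V$ is shift invariant, we may restrict it to $[k]=0$. In either situation no other harmonics occur in (5) and (7).

Let $\omega^{(j)},\Omega^{(j)}$ be the frequencies in (6) after the preliminary step and $j$ further steps. For all $k\in\mathcal K$ and $|l|_1\le2$ we impose, one after the other, the conditions
$$|k\cdot\omega|\ge\frac{\gamma}{|k|^{\tau}},\qquad|k\cdot\omega^{(j)}+\rho\beta\,l\cdot\Omega^{(j)}|\ge\frac{2^{-j}\gamma}{|k|^{\tau}}\quad(j\ge0),\qquad|k\cdot\omega^{(\infty)}|\ge\frac{\gamma}{|k|^{\tau}}.\tag{10}$$
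At each step, norms are taken over the parameters that have survived so far. Let $\Pi^*$ be the set of those satisfying all of (10).

**Proposition 1.** *There are $\mu_0,C$, depending only on $n,n',\sigma,E,\mathcal Q_0$, such that the following holds for $\mu\le\mu_0$. The set $\Pi^*$ is compact. For $\omega\in\Pi^*$ there are an exact canonical map $\Phi:D_{\sigma/2}\to D_\sigma$ with $|\Phi-\mathrm{id}|\le C\mu$, and a linear canonical map $T$ of the variables $u$, such that $\Psi=\Phi\circ T$ satisfies (1) with $\omega^*=\omega^{(\infty)}$ and*
$$|\omega^*-\omega|+|\Omega^*|\le C\rho.$$
*In case (A), $\Psi$ commutes with the rotations. If $V$ is shift invariant, $\Psi$ commutes with the shifts and preserves $[p]$.*

*Proof.* Put $s_j=\sigma(\frac12+2^{-j-2})$. By the first condition in (10), $\omega\mapsto1/(k\cdot\omega)$ has norm at most $C|k|^{2\tau+1}/\gamma$. Hence the solution of (5) is $O(\mu)$ on $D_{7\sigma/8}$. By (9), the preliminary step gives the form (6) on $D_{s_0}$, with $\|R\|_{s_0}\le C\mu$. Here $Q$ is the quadratic part of $\langle V\rangle(0,u)$ in case (A), and $Q=Q_0$ in case (B).

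Let $a_j$ be the norm of $R$ on $D_{s_j}$ after $j$ steps. Assume inductively that $Q\in\mathcal Q$, and that the norms of $G$, $Q$ and $\rho^{-1}(\omega^{(j)}-\omega)$ exceed their initial bounds by at most 1.

Let $\mathcal D_k$ be the restriction of $\mathcal D$ to the terms of weight at most 2 with harmonic $k\in\mathcal K$. By Lemma 1 and (10), $|\mathcal D_k^{-1}|\le C2^j|k|^\tau/\gamma$. The Lipschitz constant of $\mathcal D_k$ in $\omega$ is at most $C|k|$. The resolvent identity therefore gives
$$\|\rho\,\mathcal D_k^{-1}\|\le C\mu\,4^j|k|^{2\tau+1}.$$
In case (B), $\langle\chi_1\rangle$ is a linear function of $u$ of norm at most $C\beta^{-1}\|U_1\|$. Its vector field carries a factor $\beta$, so it is bounded by $C\|U_1\|$.

We solve the three equations (7) in turn and then apply (9) to (8). Each operation uses a fixed fraction of $s_j-s_{j+1}$, and so costs a fixed power of $2^j$. Hence there is $C_1\geq 1$ such that, as long as $b_j:=C_1^{j+2}a_j\le1/2$,
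$$a_{j+1}\le C_1^{j+1}a_j^2 .$$
Moreover, the changes of $G$, $Q$ and $\rho^{-1}\omega^{(j)}$ are at most $b_j$. The time-one map of $\chi$ sends $D_{s_{j+1}}$ into $D_{s_j}$ and is $b_j$-close to the identity in $C^1$.

Now $b_{j+1}\le b_j^2$ and $b_0\le C\mu$, so $\sum b_j\le C\mu$. For small $\mu_0$ this closes the induction. The compositions of the time-one maps converge on $D_{\sigma/2}$ to an exact canonical map $\Phi$, and $H\circ\Phi$ has the form (6) with $R=0$. Lemma 1 supplies $T$. The symmetry statements follow from section 2.2. Compactness holds because (10) consists of closed conditions on continuous functions. ∎

Suppose that $V$ depends continuously on a further parameter $t$, with $(\omega,t)$ ranging in a compact set and the hypotheses uniform in $t$. Then the last argument shows that the set of pairs $(\omega,t)$ satisfying (10) is compact.

## 5. Measure of the resonant regions

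**Proposition 2.** *Let*
$$S_k=\{\omega\in\mathbb R^n:\ \operatorname{dist}(\omega,\Pi)\le\gamma,\ |k\cdot\omega|\le3\gamma|k|\}.$$
*If $\mu_0$ is small enough, then*
$$\operatorname{meas}(\Pi\setminus\Pi^*)\le C\sum_{k\in\mathcal K}|k|^{-\tau-1}\operatorname{meas}(S_k).$$
*If all the $S_k$ are empty, then $\Pi^*=\Pi$.*

*Proof.* Each condition in (10) has the form $|g(\omega)|\ge\alpha\gamma|k|^{-\tau}$, with $\alpha=1$ or $\alpha=2^{-j}$. We write $l\cdot\Omega^{(j)}$ as a sum of at most two of the ordered numbers in Lemma 1(ii). By the proof of Proposition 1, $g-k\cdot\omega$ is then bounded by $C\rho|k|\le\gamma|k|/2$, and has Lipschitz constant at most $C\mu|k|\le|k|/2$.

On a line parallel to $k$ we thus have $|g(\omega)-g(\omega')|\ge\frac12|k||\omega-\omega'|$. The points of the line that violate the condition form a set of diameter at most $4\alpha\gamma|k|^{-\tau-1}$. Any such point satisfies $|k\cdot\omega|\le2\gamma|k|$, so the segment of the line of length $2\gamma$ centered there lies in $S_k$.

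By Fubini's theorem, the condition removes measure at most $2\alpha|k|^{-\tau-1}\operatorname{meas}(S_k)$. It removes nothing if $S_k$ is empty. We conclude by summing over $j$, $l$ and $k$. ∎

## 6. Proof of Theorem 1

Replace $p$ by $\sqrt\varepsilon\,p$ and divide $H$ by $\sqrt\varepsilon$. We obtain (4) with $\Pi=W$, $\rho=\beta=\sqrt\varepsilon$ and
$$V=\varepsilon^{-1}F_{\rm int}(\sqrt\varepsilon\,p;\omega)+F(\sqrt\varepsilon\,p,q,u;\omega,\varepsilon).$$
The norm $\|V\|_\sigma$ is bounded uniformly for some fixed $\sigma$. In case (B) we take $Q_0=\sum\Omega_j(\omega)|z_j|^2$, and the error is $O(\varepsilon)=O(\mu)$.

Proposition 1 applies as soon as $\gamma\ge\sqrt\varepsilon/\mu_0$. We use $\mathcal K=\mathbb Z^n\setminus\{0\}$. Since $\operatorname{meas}(S_k)\le C\gamma$, Proposition 2 gives the measure estimate. Undoing the scaling multiplies $\Omega^*$ by $\sqrt\varepsilon$. This proves the existence statement.

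*The exponent is optimal.* Let $n\ge2$, $n'=1$, $k=e_1-e_2$, $\varphi=k\cdot q$, and
$$H=\omega\cdot p+\tfrac12|p|^2+\varepsilon\cos\varphi .$$
This Hamiltonian satisfies (A), and also all the hypotheses of [8]. Consider a torus with non-resonant frequency and zero actions. On it the first integrals are constant. These are $u$, the component of $p$ orthogonal to $k$, and $\frac12\dot\varphi^2+2\varepsilon\cos\varphi$, where $\dot\varphi=k\cdot(\omega+p)$.

The angle $\varphi$ takes all values on the torus, and its mean velocity $k\cdot\omega^*$ is not zero. So the last integral exceeds $2\varepsilon$. Thus $\dot\varphi=Y(\varphi)$ has constant sign and $|Y|>\sqrt{4\varepsilon(1-\cos\varphi)}$. By (2), $k\cdot I=\frac1{2\pi}\int_0^{2\pi}Y\,d\varphi-k\cdot\omega$. Hence $I=0$ forces $|k\cdot\omega|>4\sqrt{2\varepsilon}/\pi$. The whole strip $|\omega_1-\omega_2|\le\sqrt\varepsilon$ is therefore exceptional.

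*The condition in (B) is needed.* Suppose $\Omega_i+\Omega_j=0$, possibly with $i=j$, and let
$$H=\omega\cdot p+\varepsilon\sum_l\Omega_l|z_l|^2+\varepsilon^2\operatorname{Re}(z_iz_j).$$
The equations for $u$ are linear and decoupled, and have an eigenvalue with real part at least $\varepsilon^2/2$. So there is no elliptic torus for any $\omega$. ∎

## 7. Proof of Theorem 2: existence of the tori

### 7.1 Removal of the non-resonant harmonics

The Hessian $h''$ is negative definite and $h'$ is a diffeomorphism. So we may measure sets of actions $I$ through $\omega=h'(I)$.

The function $f$ is analytic near $\mathcal O\times\mathbb T^n\times\{0\}$ and rotation invariant. It is a sum of terms involving at most two planets each. Write $f=f^0+f^1+f^{\ge2}$ according to the degree in $u$, and put $\bar f=\langle f^0\rangle$. The harmonics of $f^0$ are of the form $j(e_b-e_a)$, and
$$f^1=\sum_k2\operatorname{Re}\big(\phi_k(\Lambda)\cdot z\,e^{ik\cdot\lambda}\big),\qquad k=e_a+j(e_b-e_a),\quad a<b,\quad j\in\mathbb Z .$$
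For these last vectors, $k\cdot\omega$ can vanish in $\mathcal O$ only if $j\ge2$. These are the *first order resonances*. Let $z_a$ denote the eccentricity variable of planet $a$.

**Lemma 2.** *The function $f^1$ does not contain the inclination variables. For $a<b$, the coefficients in $f$ of the following monomials vanish nowhere in $\mathcal O$:*

*(i) $z_ae^{ik\cdot\lambda}$ with $k=e_a+j(e_b-e_a)$, $j\ge2$;*

*(ii) $z_be^{ik\cdot\lambda}$ with $k=e_a+j(e_b-e_a)$, $j\ge3$;*

*(iii) $z_a^2e^{ik\cdot\lambda}$ with $k=2e_a+j(e_b-e_a)$, $j\ge3$.*

The proof is in appendix A.2.

On $W$ the differences $\omega_a-\omega_b$ stay away from zero. Hence only a *finite* set $\mathcal R$ of first order resonances meets $W$. For all the other non-zero harmonics of $f^0+f^1$, the divisor $|k\cdot h'(\Lambda)|$ is bounded below on a complex neighborhood of $W$. One Lie series, with a rotation invariant generating function of order $\varepsilon$, removes these harmonics and gives
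$$H=h+\varepsilon\bar f+\varepsilon\sum_{k\in\mathcal R}2\operatorname{Re}\big(\phi_k\cdot z\,e^{ik\cdot\lambda}\big)+\varepsilon f^{\ge2}+\varepsilon^2g,\tag{11}$$
where $g$ is bounded uniformly in $\varepsilon$. The transformation preserves the actions and changes $\eta$ by $O(\varepsilon)$. We may therefore work with (11).

Let $I\in W$ and $\varepsilon\le\rho\le\varepsilon^{2/3}$. Put $\Lambda=I+\rho p$ and $\lambda=q$, replace $u$ by $\sqrt\rho\,u$, and divide by $\rho$. With $\beta=1$ we get
$$H=\omega\cdot p+\frac\rho2\,p\cdot h''(I)p+\frac{\varepsilon}{\sqrt\rho}\sum_{k\in\mathcal R}2\operatorname{Re}\big(\phi_k(I)\cdot z\,e^{ik\cdot q}\big)+O(\varepsilon).\tag{12}$$
Indeed the neglected terms are of orders $\rho^2$, $\varepsilon$, $\varepsilon\sqrt\rho$ and $\varepsilon^2/\rho$. For small $\varepsilon$ the bound holds on any fixed bounded set of $(p,u)$, for $q$ in a fixed strip, and also for the Lipschitz constant in $\omega$.

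### 7.2 Away from the first order resonances

Let $\delta(\omega)=\min\{1,\min_{k\in\mathcal R}|k\cdot\omega|\}$. Fix a small $\mu$, and then a large $L\ge1$. For each $\delta=2^{-i}\ge L\varepsilon^{2/3}$, with $i\geq0$, take
$$\Pi=\{\omega\in h'(W):\delta\le\delta(\omega)\le2\delta\},\qquad\rho=\varepsilon/\sqrt\delta,\qquad\gamma=\rho/\mu .$$
Since $\gamma/\delta\le\mu^{-1}L^{-3/2}$, we can choose $L$ so that $\gamma\le\delta$ and $7\gamma|k|\le\delta$ for all $k\in\mathcal R$.

Let $V^1$ be the term of (12) containing the sum, and solve $\omega\cdot\partial_q\chi=V^1$. The functions $1/(k\cdot\omega)$, $k\in\mathcal R$, have norm $O(1/\delta)$. Therefore
$$\|V^1\|\le C\varepsilon^{1/2}\delta^{1/4},\qquad\|\chi\|\le C\varepsilon^{1/2}\delta^{-3/4}\le CL^{-3/4}.$$
The product of these two bounds is $O(\rho)$. By (9),
$$\exp(\mathcal L_\chi)H=\omega\cdot p+\rho V,\qquad\|V\|_\sigma\le E,$$
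with $V$ rotation invariant. The constant $E$ does not depend on $\mu$, $L$, $\delta$ or $\varepsilon$, so we may assume $\mu\le\mu_0$.

We apply Proposition 1 in case (A), with $\mathcal K=\{k\neq0:|[k]|\le2\}$. The function $\chi$ does not depend on $p$, so its flow does not move $q$. In the original variables the tori have actions $I$, and on a complex strip
$$|\Lambda-I|\le C\rho,\qquad|u|\le C\sqrt\rho,\qquad|v|\le C(\mu+\varepsilon).$$
They are $\eta$-circular if $\mu$ and $\varepsilon$ are small.

We now estimate the sets $S_k$. On $S_k$ we have $|k'\cdot\omega|\ge\delta/2>3\gamma|k'|$ for all $k'\in\mathcal R$. So $S_k$ is empty if $k$ is parallel to an element of $\mathcal R$. For the other $k$ we claim that
$$\operatorname{meas}(S_k)\le C|k|\gamma\delta .$$
This is clear if $\delta\ge1/2$. If $\delta\le1/4$, each point of $S_k$ satisfies both $|k\cdot\omega|\le3\gamma|k|$ and $|k'\cdot\omega|\le3\delta$ for some $k'\in\mathcal R$. Some $2\times2$ minor of $(k,k')$ is a non-zero integer, and $S_k$ lies in a fixed bounded set. The claim follows.

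By Proposition 2 we lose measure at most $C\gamma\delta=C\mu^{-1}\varepsilon\sqrt\delta$. The sum over the dyadic values of $\delta$ is $O(\varepsilon)$. This covers the region $\delta(\omega)\ge2L\varepsilon^{2/3}$.

### 7.3 Inside a first order resonance

Fix $k\in\mathcal R$, put $\rho=\varepsilon^{2/3}$, and let $k\cdot\omega=\rho t$ with $|t|\le2L$. In (12) make the exact canonical change
$$z=e^{-ik\cdot q}w,\qquad p=P+k|w|^2 .$$
Since $[k]=1$, it turns the rotations into the shifts. We obtain $H=\omega\cdot P+\rho V$, where $V$ is shift invariant and
$$V=t|w|^2+\tfrac12(P+k|w|^2)\cdot h''(P+k|w|^2)+\sum_{k'\in\mathcal R}2\operatorname{Re}\big(\phi_{k'}\cdot w\,e^{i(k'-k)\cdot q}\big)+O(\varepsilon^{1/3}).$$
Put $\kappa=-k\cdot h''k>0$. Up to $O(\varepsilon^{1/3})$, the average of $V$ at $P=0$ is
$$t|w|^2-\tfrac\kappa2|w|^4+2\operatorname{Re}(\phi_k\cdot w).$$

By Lemma 2(i), $\phi_k\ne0$. The map $r\mapsto\kappa r^2-|\phi_k|/r$ has positive derivative and sends $(0,\infty)$ onto $\mathbb R$. So it takes the value $t$ at a unique $r>0$, which depends smoothly on $(t,I)$. Then $w_*=r\bar\phi_k/|\phi_k|$ is a critical point of the average. Its quadratic part at $w=w_*+\zeta$ is
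$$Q_0(\zeta)=-\frac{|\phi_k|}{r}|\zeta|^2-2\kappa\big(\operatorname{Re}(\bar w_*\cdot\zeta)\big)^2 .$$
This form is negative definite for *every* $t$, uniformly for $|t|\le2L$ and $I\in W$.

The function $V$ varies rapidly with $k\cdot\omega$, so we freeze $t$ and supply the missing parameter by symmetry. Let
$$\Pi_t=\{\omega+s\mathbf 1:\ \omega\in h'(W),\ k\cdot\omega=\rho t,\ 0\le s\le1\}.$$
A point $\omega'=\omega+s\mathbf 1$ determines $s=k\cdot\omega'-\rho t$, and hence $\omega$, in an affine way. The family
$$H+s[P]=\omega'\cdot P+\rho V,\qquad\omega'\in\Pi_t,$$
in the variables $(P,q,\zeta)$, satisfies hypothesis (B) of section 4 uniformly in $t$. Here $\gamma=\rho/\mu'$, where $\mu'$ is a small constant and $\varepsilon^{1/3}\le\mu'$. We take $\mathcal K=\{k''\ne0:[k'']=0\}$. Proposition 2 gives $\operatorname{meas}(\Pi_t\setminus\Pi_t^*)\le C\gamma$.

The normalizing map preserves $[P]$, so it also normalizes $H$. Thus $\omega$ carries an elliptic torus as soon as its segment $\omega+[0,1]\mathbf 1$ meets $\Pi_t^*$. On each slice $k\cdot\omega=\rho t$, the remaining $\omega$ have $(n-1)$-dimensional measure $O(\gamma)$. Their union over $t$ is measurable, by the remark after Proposition 1. Its measure is $O(L\rho\gamma)=O(\varepsilon^{4/3})$.

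In the original variables these tori have actions $I$ and commute with the rotations. On a complex strip they satisfy $|\Lambda-I|\le C\varepsilon^{2/3}$, $|u|\le C\varepsilon^{1/3}$ and $|v|\le C(\mu'+\varepsilon)$. They are $\eta$-circular if $\mu'$ and $\varepsilon$ are small. Together with section 7.2, this proves part (i). ∎

### 7.4 Two planets away from the odd resonances

Let $n=2$, and suppose that $W$ meets none of the resonances in (iii). If $|[k]|\le2$ and $k\cdot\omega$ vanishes somewhere on $W$, with $k\neq0$, then $k$ is parallel to an element of $\mathcal R$. For the other $k\ne0$ with $|[k]|\le2$, the identity $k\cdot\omega=k_1(\omega_1-\omega_2)+[k]\omega_2$ gives $|k\cdot\omega|\ge c|k|$ on $W$. Hence, for small $\varepsilon$, all the sets $S_k$ in sections 7.2 and 7.3 are empty, and so is $\mathcal E$. ∎

## 8. Proof of Theorem 2: the lower bounds

### 8.1 An a priori estimate

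Let $k_*\ne0$ be an integer vector that is not parallel to any integer vector $k$ with $[k]=1$. Let $\bar I$ be an interior point of $W$ with $k_*\cdot h'(\bar I)=0$. Consider the conditions
$$k_*\cdot\omega^0=0,\qquad|k\cdot\omega^0|\ge\gamma_0|k|^{-\tau}\quad\text{for all $k$ not parallel to $k_*$.}\tag{13}$$
The projection of such a $k$ on $k_*^\perp$ has length at least $1/|k_*|$. So in any given neighborhood of $h'(\bar I)$, for small $\gamma_0$, the solutions of (13) contain a compact set $\mathcal G$ of positive $(n-1)$-dimensional measure. For any fixed interval $\mathcal J$, the set of $I$ with
$$h'(I)\in\mathcal G+\varepsilon\mathcal Jk_*\tag{14}$$
has measure at least $c\varepsilon$. We shall choose the data so that this set lies in $\mathcal E$.

**Lemma 3.** *Let $H=h+\varepsilon f$, where $f$ is any rotation invariant function, analytic and bounded uniformly in $\varepsilon$ near $\{\bar I\}\times\mathbb T^n\times\{0\}$. Put $\bar f=\langle f\rangle|_{u=0}$. Let $h'(I)\in\omega^0+\varepsilon\mathcal Jk_*$ with $\omega^0\in\mathcal G$. There are $\eta_0,C$ such that, for $\varepsilon\le\eta\le\eta_0$, every $\eta$-circular torus with actions $I$ and frequency $\omega^*$ satisfies*
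$$|\omega^*-\omega^0|+\|\Lambda-I\|_{L^2}+\|u\|_{C^1}\le C\varepsilon,\qquad|\omega^*-h'(I)-\varepsilon\bar f'(I)|\le C\eta\varepsilon .$$

*Proof.* Let $\partial=\omega^*\cdot\partial_\theta$, and let $\mathsf J$ be the symplectic matrix. The invariance equations are
$$\partial\Lambda=-\varepsilon f_\lambda\circ\iota,\qquad\partial u=\varepsilon\mathsf Jf_u\circ\iota,\qquad\omega^*+\partial v=h'(\Lambda)+\varepsilon f_\Lambda\circ\iota .\tag{15}$$
The average of the third equation gives $\Delta:=|\omega^*-\omega^0|\le C\eta$.

Let $k$ be not parallel to $k_*$, with $|k|\le K:=(\gamma_0/2\Delta)^{1/(\tau+1)}$. Then $|k\cdot\omega^*|\ge\frac12\gamma_0|k|^{-\tau}$. The first two equations give $|\Lambda_k|+|u_k|\le C\varepsilon|k|^{\tau-\ell}$ for the Fourier coefficients. For $|k|>K$ we use the bound $C|k|^{-\ell}$ instead.

By symmetry, $u$ has only harmonics with $[k]=\pm1$, and none of these is parallel to $k_*$. Split $\tilde\Lambda=\Lambda-\langle\Lambda\rangle$ as $\Lambda^\perp+\Lambda^\parallel$, where $\Lambda^\parallel$ collects the harmonics parallel to $k_*$. Since $\ell-n-1=2(\tau+1)$,
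$$\|u\|_{C^1}+\|\Lambda^\perp\|_{L^2}\le C(\varepsilon+K^{n+1-\ell})\le C(\varepsilon+\Delta^2).$$

For $k$ parallel to $k_*$ we have $|k\cdot\omega^*|\le|k|\Delta$. Project the third equation on these harmonics, using
$$h'(\Lambda)=h'(\langle\Lambda\rangle)+h''(\langle\Lambda\rangle)\tilde\Lambda+O(\eta|\tilde\Lambda|).$$
As $h''$ is invertible, $\|\Lambda^\parallel\|_{L^2}\le C(\varepsilon+\eta\Delta+\eta\|\tilde\Lambda\|_{L^2})$. For small $\eta$ it follows that
$$\|\tilde\Lambda\|_{L^2}+\|u\|_{C^1}\le C(\varepsilon+\eta\Delta).$$

Formula (2) now gives $|\langle\Lambda\rangle-I|\le C\eta(\varepsilon+\eta\Delta)$. Averaging the third equation again,
$$\omega^*=h'(I)+\varepsilon\bar f'(I)+O\big(\eta(\varepsilon+\eta\Delta)\big).$$
Hence $\Delta\le C\varepsilon+C\eta^2\Delta$. So $\Delta\le C\varepsilon$, and all the claims follow. ∎

### 8.2 Three or more planets

Let $k_*=j_1e_1-(j_1+j_2)e_2+j_2e_3$ with $j_1,j_2\ge2$. The resonance $k_*\cdot\omega=0$ reads
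$$\frac{\omega_1-\omega_2}{\omega_2-\omega_3}=\frac{j_2}{j_1},$$
so some resonance of this kind meets the interior of $W$.

Away from the first order resonances we have (11) with $\mathcal R=\emptyset$. Let $\varepsilon(\chi^0+\chi^1)$ be its generating function, split by degree in $u$. At $u=0$ and $\varepsilon=0$,
$$g=\tfrac12\{f^0+\bar f,\chi^0\}-\frac12\sum_{k,k'}\phi_k\cdot\bar\phi_{k'}\Big(\frac1{k\cdot\omega}+\frac1{k'\cdot\omega}\Big)e^{i(k-k')\cdot\lambda}.$$
Let $g_*(\Lambda)$ be the coefficient of $e^{ik_*\cdot\lambda}$ in this expression.

**Lemma 4.** *The function $g_*$ is non-zero on an open dense subset of the resonance $k_*\cdot\omega=0$.*

*Proof.* The bracket has only the divisors $\omega_a-\omega_b$, so it is analytic in all of $\mathcal O$. On the resonance, the sum contributes
$$-\sum_{k-k'=k_*}\frac{\phi_k\cdot\bar\phi_{k'}}{k\cdot\omega}.$$
Each of $k,k'$ has at most two non-zero components. So there are exactly six terms, given by $k=k_{*a}e_a+(1-k_{*a})e_c$ with $a\ne c$ in $\{1,2,3\}$.

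Take a point of the resonance where $(\omega_1,\omega_2,\omega_3)$ is proportional to $(1+1/j_1,\,1,\,1-1/j_2)$. There $k\cdot\omega$ is positive for $(a,c)=(1,2),(1,3),(2,1)$, and negative for $(a,c)=(2,3),(3,1)$. It vanishes only for $(a,c)=(3,2)$, that is, for
$$k=e_2+j_2(e_3-e_2),\qquad k'=e_1+(j_1+1)(e_2-e_1).$$
The pairs of planets involved in $\phi_k$ and $\phi_{k'}$ have only planet 2 in common. Hence $\phi_k\cdot\bar\phi_{k'}$ reduces to the product of the two $z_2$-components. This is non-zero by Lemma 2(i) and (ii).

So $g_*$, multiplied by the six divisors, is an analytic function on the resonance that is non-zero at our point. In the variables $\omega$ the resonance is convex, hence connected. The claim follows. ∎

The first order resonances are locally finite in $\mathcal O$. So we can choose $\bar I$ in the interior of $W$, on the resonance $k_*$ and off the first order ones, with $g_*(\bar I)\ne0$. Take $\mathcal G$ close to $h'(\bar I)$, and $\mathcal J=[0,1]$.

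Suppose that some $I$ as in (14) carries an $\eta$-circular torus. We apply Lemma 3 to the Hamiltonian (11), with $\mathcal R=\emptyset$. Then $u=O(\varepsilon)$, $\|\Lambda-I\|_{L^2}=O(\varepsilon)$ and $\nu:=k_*\cdot\omega^*=O(\varepsilon)$. Take the harmonic $k_*$ in the first and third equations of (15):
$$i\nu\Lambda_{k_*}=-\varepsilon^2\big(ik_*\,g_*(I)+O(\eta)\big),\qquad h''(I)\Lambda_{k_*}=i\nu\,v_{k_*}+O(\varepsilon^2).$$
For small $\eta$, the first relation gives $|\Lambda_{k_*}|\ge c\varepsilon$. The second gives $|\Lambda_{k_*}|\le C\eta\varepsilon$. The constants do not depend on $\eta$, so this is a contradiction when $\eta$ is small. Part (ii) is proved. ∎

### 8.3 Two planets at an odd resonance

Let $k_*=je_2-(j-2)e_1$ with $j\ge3$ odd, and let $\bar I$ be an interior point of $W$ on this resonance. The vector $k_*$ is primitive and $[k_*]=2$, so Lemma 3 applies to (3). The part of $f$ of degree two in $u$ is
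$$\sum_{[k]=0}\bar z^TA_kz\,e^{ik\cdot\lambda}+\sum_{[k]=2}\operatorname{Re}\big(z^TB_kz\,e^{ik\cdot\lambda}\big).$$
The matrix $A=A_0$ is Hermitian and $B=B_{k_*}$ is symmetric. By Lemma 2(iii), $B\ne0$.

**Lemma 5.** *Let $A$ be Hermitian and $B\ne0$ symmetric. For some real $s$, the matrix*
$$M(s)=\begin{pmatrix}s+A&\bar B\\-B&-s-\bar A\end{pmatrix}$$
*has a pair of non-real, complex conjugate eigenvalues.*

The proof is in appendix A.3.

Let $s_0$ be such a value at $\bar I$. Then $iM(s_0)$ has an eigenvalue with positive real part. By the standard invariant cone argument there is $\eta_1>0$ such that every linear system whose matrix stays $\eta_1$-close to $iM(s_0)$ has an exponentially growing solution.

Put $s(I)=\frac12k_*\cdot\big(h'(I)/\varepsilon+\bar f'(I)\big)$. Choose $\mathcal G$ and $\mathcal J$ so that, on the set (14), the matrix $M(s(I))$ computed at $I$ is $\eta_1/2$-close to $M(s_0)$. Suppose that such an $I$ carries an $\eta$-circular elliptic torus. The torus is a graph over $\lambda$, with $u=\mathsf u(\lambda)$ and $|\mathsf u'|\le C\varepsilon$ by Lemma 3.

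Consider the solutions of the variational equations that are symplectically orthogonal to the torus; this condition is invariant. Subtracting a tangent vector, we represent such a solution as $(\xi,0,\zeta)$ in the variables $(\Lambda,\lambda,u)$. The torus is isotropic, so orthogonality determines $\xi$ from $\zeta$, with $|\xi|\le C\varepsilon|\zeta|$. The initial value of $\zeta$ is arbitrary.

The time derivative of $u-\mathsf u(\lambda)$ is $\varepsilon\mathsf Jf_u-\mathsf u'(\lambda)(h'+\varepsilon f_\Lambda)$, and it vanishes on the torus. Its differential on $(\xi,0,\zeta)$ gives
$$\dot\zeta=\varepsilon\big(\mathsf Jf_{uu}(I,\theta,0)+O(\eta)\big)\zeta,\qquad\theta=\theta_0+\omega^*t .$$
Write $\zeta$ in complex form and put $w=e^{ik_*\cdot\theta/2}\zeta$. By Lemma 3, $k_*\cdot\omega^*/(2\varepsilon)=s(I)+O(\eta)$. So $(w,\bar w)$ solves a linear system with matrix
$$\varepsilon\big(iM(s(I))+\tilde M(\theta)+O(\eta)\big),$$
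where $\tilde M$ is analytic and contains only harmonics $k\ne0$ with $[k]=0$.

By (13) we can solve $\omega^0\cdot\partial_\theta Y=\tilde M$. Since $\omega^*-\omega^0=O(\varepsilon)$, the change of variables $1+\varepsilon Y(\theta)$ removes $\tilde M$ up to $O(\varepsilon)$. For small $\eta$ the system therefore has an exponentially growing solution. This contradicts (1). Together with section 7.4, it proves part (iii). ∎

## A. Technicalities

### A.1 Proof of Lemma 1

For Hermitian forms, (i) is the spectral theorem. Let $Q_0=\sum\Omega_j|z_j|^2$ be strongly stable. For $S$ symmetric and $M$ Hermitian, consider the map
$$(S,M)\mapsto\exp\big(\mathcal L_{\operatorname{Re}(z^TSz)}\big)\,(\bar z^TMz),$$
with $\beta=1$. Since $\{z_iz_j,Q_0\}=i(\Omega_i+\Omega_j)z_iz_j$, its differential at $(0,\operatorname{diag}\Omega)$ is a bijection onto the real quadratic forms. So every form near $Q_0$ is equivalent to a Hermitian one, by a map near the identity. Such forms are also uniformly non-degenerate. Compactness of $\mathcal Q_0$ gives (i).

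For (ii), let $X,X'$ be the Hamiltonian matrices of $Q,Q'\in\mathcal Q$. Their eigenvalues are the numbers $\pm i\Omega_j$. By (i) and the Bauer–Fike theorem, the eigenvalues of $X+t(X'-X)$, $0\le t\le1$, lie in the discs of radius $d=C|X-X'|$ around those of $X$. By continuity, each connected component of the union of these discs contains equally many eigenvalues of $X$ and $X'$. The components meet the imaginary axis in disjoint intervals of length at most $4n'd$. The ordered eigenvalues thus differ by at most $4n'd$. ∎

### A.2 Proof of Lemma 2

The reflection in the reference plane changes the sign of the inclination variables and preserves $f$. So they do not appear in $f^1$, and we may assume that the motion is planar.

The harmonics listed in the lemma involve both $\lambda_a$ and $\lambda_b$. They can only come from the term
$$\frac{Y_a\cdot Y_b}{m_0}-\frac{m_am_b}{|X_a-X_b|}.$$
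When one of the two orbits is circular, $Y_a\cdot Y_b$ contains its longitude only with multiplicity $\pm1$. So this product contributes to none of the three coefficients.

In polar coordinates $(r,\psi)$, Legendre's expansion reads
$$\frac1{|X_a-X_b|}=\sum_{j\in\mathbb Z}\ \sum_{l\ge|j|}c_{jl}\,r_a^{\,l}\,r_b^{-l-1}e^{ij(\psi_b-\psi_a)},\qquad c_{jl}\ge0,\quad c_{j,|j|}>0 .$$
For one planet with semi-major axis $\mathsf a$, eccentricity $\mathsf e$ and mean anomaly $\mathsf M$, put
$$\zeta=\mathsf e\,e^{i\mathsf M}=\sqrt{2/\Lambda}\;z\,e^{i\lambda}\,(1+O(|z|^2)).$$
Modulo terms that contain $\bar\zeta$ or have degree at least three, Keplerian motion gives
$$\log(r/\mathsf a)=-\tfrac12\zeta-\tfrac38\zeta^2,\qquad-i(\psi-\lambda)=-\zeta-\tfrac58\zeta^2 .$$
Hence, modulo the same terms,
$$r^\alpha e^{-ij\psi}=\mathsf a^\alpha e^{-ij\lambda}\Big(1-\tfrac12(\alpha+2j)\,\zeta+\tfrac18\big((\alpha+2j)^2-3\alpha-5j\big)\zeta^2\Big).$$
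For (i) and (iii) we apply this to planet $a$, with $\alpha=l\ge j\ge2$. For (ii) we apply it to planet $b$, with $(\alpha,j)$ replaced by $(-l-1,\,1-j)$. In each case the relevant factor is non-zero and has the same sign for all $l$. So the sum over $l$ does not vanish. ∎

### A.3 Proof of Lemma 5

Let $\Sigma=\operatorname{diag}(1,-1)$ in block form. The matrix $\Sigma M(0)$ is Hermitian. So for real $s$ the spectrum of $M(s)$ is symmetric under conjugation. For $\operatorname{Im}s>0$ and real $\lambda$, the matrix $\Sigma(M(s)-\lambda)$ is a Hermitian matrix plus $s$, and is therefore invertible.

Thus, for $\operatorname{Im}s>0$, the number of eigenvalues of $M(s)$ in the upper half plane is constant, and their sum $\mathsf F(s)$ is holomorphic. All the eigenvalues lie within a bounded distance of $\pm s$. So that number is $n'$, and the harmonic function $\operatorname{Im}\mathsf F(s)-n'\operatorname{Im}s$ is bounded.

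Suppose that the spectrum is real for all real $s$. Then this harmonic function tends to zero on the real axis, so it vanishes identically. On the other hand, second order perturbation theory gives, for $s=iy$ and $y\to+\infty$,
$$\mathsf F(s)=n's+\operatorname{tr}A-\frac{\operatorname{tr}(B^*B)}{2s}+O(y^{-2}).$$
Taking imaginary parts yields $B=0$, a contradiction. ∎
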